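\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\xm}{\mathbf{X}}
\newcommand{\ym}{\mathbf{Y}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\ann}{{\rm ann}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\dmin}{d_{\rm min}}

\newtheorem{ex}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}

\title{Codes over Matrix Rings with Optimal Redundancy\\ for Space-Time Coded Modulations}
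\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let an $n\times n$ space-time code of minimum determinant $\delta$ come from an order in a division algebra. A coset code modulo a scalar $a$ has minimum determinant at most $|a|^{2n}\delta$, and the known general bound guarantees this value when the outer code has Hamming distance $|a|^n$. We show that Hamming distance $|a|^2$ is enough, and we compute the best possible weight on the outer alphabet, in every dimension and at every level of partitioning. Our main result goes beyond any such weight: for every $a$ and all large $n$, a single well chosen parity check over the matrix ring reaches $|a|^{2n}\delta$, for lengths up to exponential in $n^2$. No outer code over this ring does so with less redundancy. For $|a|^2$ as large as a constant times $n/\log^2n$, two parity checks suffice, and one suffices when the alphabet is a chain ring. For maximal orders of small discriminant, this range is optimal up to logarithmic factors.

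\textit{Keywords:} Space-time codes, coset codes, codes over rings, cyclic algebras, minimum determinant, determinant method.
\end{abstract}

%**************************************************************************%
\section{Introduction}
\label{sec:intro}

We study coded modulation for a MIMO channel with $n$ transmit antennas whose fading stays fixed during $L$ blocks. Each block is taken from an inner code built on a division algebra, such as a perfect code \cite{ORBV06}, which provides full diversity. An outer code over a finite quotient of the inner code then raises the minimum determinant $\Delta_{min}$ of the frame. The ideal defining the quotient puts a ceiling on $\Delta_{min}$, and we ask how much redundancy is needed to reach it.

\subsection{Related work}

Partitions of the Golden code were combined with trellis codes in \cite{HVB07} and with block codes in \cite{LRBV09}. For an $n\times n$ inner code of minimum determinant $\delta$, reduced modulo a scalar $a$, Oggier, Sol\'e and Belfiore \cite{OSB12} proved that
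\begin{equation}\label{eq:old}
\Delta_{min}\geq\delta\min\left(|a|^{2n},(\dmin^H)^2\right),
\end{equation}
where $\dmin^H$ is the Hamming distance of the outer code. They introduced finer weights for $\Mc_2(\FF_2)$ and $\Mc_2(\FF_2[i])$, and a multilevel code over $\Mc_4(\FF_2)$. They left open the choice of a distance, and the design of codes, for $\Mc_3(\FF_4)$ and for deeper partitions in any dimension.

Oggier and Sethuraman \cite{OS13} extended (\ref{eq:old}) to general two-sided ideals. They mention the link with Minkowski's determinant inequality, but their bound keeps the exponent 2. Further quotient rings appear in \cite{DO15,P16}, cyclic codes over matrix rings in \cite{ASSY12,JPP26}, and random codes over large quotients in \cite{CLB16}. To our knowledge, (\ref{eq:old}) has remained the general design criterion. To certify $\Delta_{min}=|a|^{2n}\delta$ for a long code, it requires at least $|a|^n-1$ redundant symbols.

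\subsection{Contribution and organization}

We treat two kinds of alphabets $R$, matrix rings and chain rings. Put $G=|R|^{1/n^2}$, so that $G=|a|^2$ for the quotient by $a$. The ceiling on $\Delta_{min}$ is $G^n\delta$, and we say that a code reaching it has {\em full gain}. Under the hypotheses of Section \ref{sec:coset}, and for an absolute constant $c>0$, we prove the following.
\begin{itemize}
\item
The term $(\dmin^H)^2$ in (\ref{eq:old}) can be replaced by $(\dmin^w)^n\geq(\dmin^H)^n$, where $w$ is an explicit weight that cannot be improved (Theorem \ref{thm:weight}).
\item
For natural orders, if $\min(L,G)\log G\leq c\log n$ and $L\leq|R|^{c/G}$, the least redundancy of a code with full gain is exactly one symbol (Theorem \ref{thm:one}). This is the main result.
\item
For natural and maximal orders, if $G\leq cn/\log^2n$ and $L\leq|R|^{c/G}$, the least redundancy is one symbol over a chain ring, and at most two over a matrix ring (Theorem \ref{thm:deep}).
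\end{itemize}
The codes in the last two items are parity check codes with random coefficients. Twisting one coordinate of a repetition code was proposed in \cite{LRBV09}, where it improves the distribution of determinants and leaves their minimum unchanged.

Section \ref{sec:coset} fixes the setting. Section \ref{sec:weights} gives the weight, explicit codes for $n=2,3,4$, and lower bounds on the redundancy. Sections \ref{sec:one} and \ref{sec:deep} prove Theorems \ref{thm:one} and \ref{thm:deep}, by two different counts of the words of small determinant. Section \ref{sec:summary} lists what remains open.

%**************************************************************************%
\section{Coset codes}\label{sec:coset}

\subsection{Background}

Let $K$ be $\QQ(i)$ or $\QQ(\zeta_3)$, with ring of integers $\Oc$. Let $\Ac\subset\Mc_n(\CC)$ be a central division $K$-algebra of degree $n\geq2$, so that the determinant is its reduced norm. The inner code is $P\Lambda$, where $\Lambda$ is an $\Oc$-order of $\Ac$ and $P$ is an invertible matrix. Its minimum determinant is $\delta=|\det P|^2$.

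For a matrix $\xm$ with $n$ rows, put
\[
N(\xm)=\det(\xm\xm^*)^{1/n}.
\]
Then $N(B\xm)=N(B)N(\xm)$ for square $B$. A nonzero $X\in\Lambda$ has $N(X)^{n^2}=[\Lambda:\Lambda X]\geq1$. For a word $\xm=(X_1,\ldots,X_L)$, Minkowski's determinant inequality and the arithmetic-geometric mean inequality give
\begin{equation}\label{eq:mink}
\sum_{j=1}^LN(X_j)\leq N(\xm)\leq\frac1n\|\xm\|^2,
\end{equation}
where $\|\cdot\|$ is the Frobenius norm.

Let $\Ic$ be a nonzero two-sided ideal, with projection $\pi:\Lambda\to R=\Lambda/\Ic$. An outer code is any nonempty subset $\Cc\subset R^L$. Its {\em gain} and its {\em redundancy}, in symbols, are
\[
g(\Cc)=\inf\{N(\xm-\xm'):\xm\neq\xm'\in\pi^{-1}(\Cc)\},\qquad
r(\Cc)=L-\log_{|R|}|\Cc|.
\]
The coset code $P\pi^{-1}(\Cc)$ thus has $\Delta_{min}=g(\Cc)^n\delta$.

Logarithms are natural unless a base is shown. The letter $C$ stands for absolute constants, which may change from line to line and do not depend on $c$.

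\subsection{Orders and their quotients}

Throughout, $\Lambda$ is of one of two types.
\begin{itemize}
\item
A {\em natural order} $\Lambda=\bigoplus_{j<n}e^j\Oc_E$ of a cyclic division algebra $(E/K,\sigma,\gamma)$. Here $x\in E$ is the matrix $\diag(x,\sigma(x),\ldots,\sigma^{n-1}(x))$, and $e$ has ones on the subdiagonal, $\gamma$ in the top right corner, and zeros elsewhere. We always assume that $E/K$ is tamely ramified, and that $\gamma\in\Oc$ is squarefree and prime to the discriminant of $E/K$.
\item
A {\em maximal order}, with any embedding in $\Mc_n(\CC)$.
\end{itemize}
The three perfect codes used in \cite{OSB12} are of the first type. Such orders exist for every $n$: take $K=\QQ(i)$, $\gamma=1+i$, and use the Grunwald--Wang theorem to find $E$ in which $1+i$ is inert and the primes dividing $n$ are unramified.

A subscript $p$ denotes completion at a prime $p$ of $\Oc$. Both types of orders are hereditary. For natural orders this is \cite{W63} when $p\nmid\gamma$, and when $p\mid\gamma$ it holds because the radical $e\Lambda_p$ is invertible. By \cite[\S39]{R75}, $\Lambda_p$ is then a ring of matrices over the valuation ring of a local division algebra, and it contains all diagonal ones. Hence
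\begin{equation}\label{eq:onto}
\det(\Lambda_p)=\Oc_p\quad\mbox{for all }p.
\end{equation}

We consider two kinds of ideals.
\begin{itemize}
\item
{\em Matrix case.} $\Ic=a\Lambda$, where $a\in\Oc$ is a nonzero non-unit prime to the discriminant of $\Lambda$. Then $\Lambda_p\simeq\Mc_n(\Oc_p)$ for $p\mid a$, and $R\simeq\Mc_n(\Oc/a)$.
\item
{\em Chain case.} $\Ic=\Lambda\cap\Pf^s$ with $s\geq1$, where $\Ac_p$ is a division algebra and $\Pf$ is the maximal ideal of its valuation ring $\Lambda_p$. The left ideals of $R$ form a chain.
\end{itemize}
Let $\Sigma$ be the set of primes of $\Oc$ below $\Ic$. The number $G=|R|^{1/n^2}$ equals $|a|^2$ in the first case and $|p|^{2s/n}$ in the second. The following is a form of Eichler's norm theorem.

\begin{lemma}\label{lem:approx}
Let $0\neq z\in\Oc$, and let $X_p\in\Lambda_p$ have determinant $z$ for each $p\in\Sigma$. There is $X\in\Lambda$ of determinant $z$ which is as close as desired to every $X_p$.
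\end{lemma}
\begin{IEEEproof}
Since $K$ has no real place, some $X_0\in\Ac$ has determinant $z$ \cite[Theorem 33.15]{R75}. For the finitely many $p\notin\Sigma$ with $X_0\notin\Lambda_p$, choose $X_p\in\Lambda_p$ of determinant $z$ by (\ref{eq:onto}). At the remaining primes put $X_p=X_0$. By strong approximation \cite[Theorem 7.12]{PR94}, the group of elements of $\Ac$ of determinant 1 is dense in the corresponding finite adelic group. Take $u$ in it close to $(X_0^{-1}X_p)_p$, and set $X=X_0u$.
\end{IEEEproof}

In both cases the minimum of $N$ on $\Ic\setminus\{0\}$ is therefore $G$. Thus $g(\Cc)\leq G$ for every code, and full gain means $g(\Cc)=G$.

%**************************************************************************%
\section{Weights and Codes}\label{sec:weights}

\subsection{Determinant distance bound}

\begin{defn}
The {\em determinant weight} of a nonzero $Y\in R$ is $w(Y)=\min\{N(X):\pi(X)=Y\}$, and $w(0)=0$. The weight of a word is the sum of the weights of its symbols, and $\dmin^w$ is the associated minimum distance.
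\end{defn}

This weight can be read off from $Y\neq0$ by means of two elements $z_Y,m_Y$ of $\Oc$. In the matrix case, lift $Y$ to a matrix over $\Oc$, with determinant $z_Y$ and elementary divisors $s_1\mid\cdots\mid s_n$, and put
\[
a_j=\gcd(s_j,a),\qquad m_Y=a\,a_1\cdots a_{n-1}.
\]
In the chain case, let $z_Y$ be the determinant of a lift of $Y$ to $\Lambda$, let $j<s$ be its $p$-adic valuation, and put $m_Y=p^{j+\lceil(s-j)/n\rceil}$.

\begin{prop}\label{prop:weight}
For $Y\neq0$, the determinants of the lifts of $Y$ to $\Lambda$ are exactly the nonzero elements of $z_Y+m_Y\Oc$. Hence
\[
w(Y)=\min\{|z|^{2/n}:0\neq z\in z_Y+m_Y\Oc\},
\]
and $1\leq w(Y)<G$.
\end{prop}
\begin{IEEEproof}
By Lemma \ref{lem:approx}, the first claim follows if, for each $p\in\Sigma$, the determinants of the lifts to $\Lambda_p$ form the set $z_Y+m_Y\Oc_p$.

In the matrix case, after multiplying by matrices of determinant 1, the lifts are $\diag(s_1,\ldots,s_n)+aZ$, with $s_1\cdots s_n=z_Y$. In the expansion of the determinant, each term involving $Z$ is divisible by $a\prod_{j\neq l}a_j$ for some $l$, hence by $m_Y$. Conversely, change $s_1,\ldots,s_{n-1}$ modulo $a$ so that they have the same $p$-adic valuations as $a_1,\ldots,a_{n-1}$. As the last diagonal entry runs over $s_n+a\Oc_p$, the determinant runs over a whole class modulo $m_Y$.

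In the chain case, the lifts form a coset $X(1+\Pf^l)$ with $l=s-j$. The eigenvalues of an element of $\Pf^l$ have valuation at least $l/n$, so $\det(1+\Pf^l)\subset1+p^{\lceil l/n\rceil}\Oc_p$. Equality holds because $\Ac_p$ contains an unramified extension of degree $n$, whose norm is onto at each level of the principal units.

Finally, $\Oc$ is norm-Euclidean. In the matrix case $a_1$ is a proper divisor of $a$, so $w(Y)^n\leq|m_Y|^2<G^n$. In the chain case $z_Y$ is nonzero modulo $m_Y$, so $w(Y)^n<|m_Y|^2\leq G^n$.
\end{IEEEproof}

\begin{thm}\label{thm:weight}{\bf (Determinant distance bound)}
Every outer code satisfies
\[
\Delta_{min}\geq\delta\min(G,\dmin^w)^n\geq\delta\min(G,\dmin^H)^n.
\]
The first inequality is an equality for every code $\{\mathbf{0},(Y,\ldots,Y)\}$, and for all codes when $G\leq2$.
\end{thm}
\begin{IEEEproof}
Apply (\ref{eq:mink}) to a difference $\xm$ of two words of $\pi^{-1}(\Cc)$. If $\pi(\xm)=\mathbf{0}$, a nonzero block lies in $\Ic$ and $N(\xm)\geq G$. Otherwise $N(\xm)\geq\dmin^w$. If $X$ is a lift of $Y$ with $N(X)=w(Y)$, then $N(X,\ldots,X)=Lw(Y)$, which gives the first case of equality. If $\dmin^w<G\leq2$, the distance is attained by a difference with one nonzero symbol, and its best lift gives the second.
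\end{IEEEproof}

The codes $\{\mathbf{0},(Y,\ldots,Y)\}$ show that no value of $w$ can be raised. With $Y=1$, they show that the bound in terms of $\dmin^H$ is sharp too.

\begin{ex}\rm
Over $\Mc_n(\FF_2)$ with $a=1+i$, or over $\Mc_n(\FF_4)$ with $a=2$, a matrix of rank $\rho>0$ has weight $G^{1-\rho/n}$. Over $\Mc_2(\FF_2[i])$, the weight is $1$ if $\det Y$ is a unit, $\sqrt2$ if $\det Y=1+i$, $2\sqrt2$ if $Y$ is $1+i$ times a binary matrix of rank one, and $2$ for all other $Y\neq0$.
\end{ex}

\subsection{Multilevel coding for $n=2,3,4$}

We apply multilevel coding \cite{IH77} to a chain of one-sided ideals, like the one used for the Golden code in \cite{HVB07}. Let $a=p^s$ and $q=|p|^2$, let $\varpi$ be the companion matrix of $x^n-p$, and put $J_l=R\varpi^l$ for $0\leq l\leq ns$. Each $J_l/J_{l+1}$ has $q^n$ elements, and nonzero elements of $J_l$ have weight at least $q^{l/n}$.

For $0\leq l<ns$, label coset representatives of $J_l/J_{l+1}$ by $\FF_{q^n}$, and choose a code over $\FF_{q^n}$ of Hamming distance $d_l=\lceil Gq^{-l/n}\rceil$. Let $\Cc$ consist of the sums of one codeword from each level. If two sums first differ at level $l$, their difference lies in $J_l^L$ and has at least $d_l$ nonzero symbols. Thus $\dmin^w\geq G$, and $\Cc$ has full gain. Extended Reed--Solomon codes and parity check codes give Table \ref{table:codes}.

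\begin{table}[h]
\begin{center}
\begin{tabular}{lcccc}
\hline
alphabet & distances $d_l$ & length & redundancy (bits) & bits required by (\ref{eq:old})\\
\hline
$\Mc_2(\FF_2[i])$ & $4,3,2,2$ & $4\leq L\leq5$ & 14 & $\geq24$\\
$\Mc_3(\FF_4)$ & $4,3,2$ & $8\leq L\leq65$ & 36 & $\geq126$\\
$\Mc_4(\FF_2)$ & $2,2,2,2$ & $L\geq4$ & 16 & $\geq48$\\
\hline
\end{tabular}
\caption{Codes with full gain. The multilevel code of \cite{OSB12} over $\Mc_4(\FF_2)$ uses 28 bits for $L=16$.}
\label{table:codes}
\end{center}
\end{table}

\subsection{Lower bounds on the redundancy}

Write the covolume of $\Lambda$ in $\Mc_n(\CC)$ as $V^{n^2}$.

\begin{prop}\label{prop:lower}
Let $\Cc$ be any code with full gain, and let $r=r(\Cc)$. Then
\begin{enumerate}
\item $r\geq1$,
\item $L\leq G|R|^{4r/G}$ if $G>2$,
\item $G^{1-r/m}\leq CVnm$ for every integer $1\leq m\leq L$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
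\begin{enumerate}
\item
Since $w(Y)<G$ for all $Y$, no two codewords differ in exactly one position. Hence $|\Cc|\leq|R|^{L-1}$.
\item
Let $t=\lceil G/2\rceil-1\geq G/4$; we may assume $L\geq t$. Consider the words with $t$ identity blocks and zeros elsewhere. The difference of two of them has $N\leq2t<G$, so the translates of $\Cc$ by their projections are disjoint. Thus $(L/t)^t\leq\binom Lt\leq|R|^r$.
\item
Fixing the last $L-m$ symbols to their most frequent value leaves a code of length $m$, full gain and redundancy at most $r$. Its lift is a periodic subset of $\RR^{2n^2m}$ with at least $(V^mG^r)^{-n^2}$ points per unit volume. By the sphere packing bound, two of its points are at squared distance at most $Cn^2mVG^{r/m}$. Now use (\ref{eq:mink}).
\end{enumerate}
\end{IEEEproof}

In particular the last code of Table \ref{table:codes} is optimal.

%**************************************************************************%
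\section{Codes with One Parity Check}\label{sec:one}

Let $H$ be an $L\times h$ matrix over $R$ whose first column consists of units, and put
\[
\Cc_H=\{\ym\in R^L:\ym H=0\}.
\]
Its redundancy is at most $h$. We will show that $h=1$ can give full gain. No weight can detect this: in the matrix case, for $L\geq2$, such a code contains a word with only two nonzero symbols, both units, so that $\dmin^w\leq2G^{1/n}$.

\subsection{Random parity checks}

Call $\xm\in\Lambda^L$ {\em primitive} if $\sum_jX_j\Lambda_p=\Lambda_p$ for all $p\in\Sigma$. For such a word, put
\[
\ann_H(\xm)=|\{Y\in R:Y\pi(\xm)H=0\}|.
\]
Two primitive words on the same {\em line} $\Ac\xm$ differ by a left factor which is a unit at each $p\in\Sigma$. Therefore $\ann_H(\xm)$ depends only on the line.

\begin{lemma}\label{lem:bad}
If $g(\Cc_H)<G$, there is a primitive word $\xm$, with $m$ nonzero blocks, such that
\[
2\leq m\leq N(\xm)<G\quad\mbox{and}\quad\ann_H(\xm)\geq N(\xm)^{n^2}.
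\]
\end{lemma}
\begin{IEEEproof}
Take a nonzero $\xm'\in\pi^{-1}(\Cc_H)$ with $N(\xm')<G$. It has $m\geq2$ nonzero blocks, since a single one would lie in $\Ic$. For $p\in\Sigma$, right ideals of $\Lambda_p$ are principal, say $\sum_jX'_j\Lambda_p=B_p\Lambda_p$. Choose $z\in\Oc$, divisible only by primes of $\Sigma$, with the same valuation as $\det B_p$ at each of them. By (\ref{eq:onto}) we may assume $\det B_p=z$. Lemma \ref{lem:approx} gives $B\in\Lambda$ of determinant $z$ with $B\Lambda_p=B_p\Lambda_p$ for $p\in\Sigma$. It is a unit at all other primes, so $\xm=B^{-1}\xm'$ lies in $\Lambda^L$ and is primitive.

By (\ref{eq:mink}), $m\leq N(\xm)\leq N(\xm')$. The left ideal $R\pi(B)$ annihilates $\pi(\xm)H$, and its size is at least $|R|/[\Lambda:\Lambda B]=(G/N(B))^{n^2}>N(\xm)^{n^2}$.
\end{IEEEproof}

We now draw the entries of $H$ independently and uniformly, from $R^\times$ in the first column and from $R$ in the second, if there is one.

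\begin{lemma}\label{lem:tail}
Let $2<G\leq n$ and $1\leq t\leq G$, and let $\xm$ be primitive with $m<G$ nonzero blocks. The probability that $\ann_H(\xm)\geq t^{n^2}$ is at most
\begin{enumerate}
\item
$n^{Cn}t^{-n^2}$ in the chain case with $h=1$, and in the matrix case with $h=2$,
\item
$n^{Cn}\exp\left(-\frac{n^2\log^2t}{4\log G}\right)$ in both cases with $h=1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The proportion of units in $R$ is at least $4^{-|\Sigma|}\geq G^{-2}$, and only $m$ rows of $H$ matter. At the cost of a factor $G^{2m}\leq n^{2n}$, we may take all entries uniform in $R$. Since $\xm$ is primitive, $Z=\pi(\xm)H$ is then uniform in $R^h$.

In the chain case the event reads $|RZ|\leq|R|t^{-n^2}$. It puts $Z$ in the largest left ideal of at most this size, so it has probability at most $t^{-n^2}$. This gives both bounds.

In the matrix case, $Z$ is an $n\times hn$ matrix over $\Oc/a$, and the event reads $|\ker Z|\geq t^n$ for its left kernel. Let $W$ run over the submodules of $(\Oc/a)^n$. At most $|{\rm Hom}(W,(\Oc/a)^n)|=|W|^n$ of them are isomorphic to a given $W$. An isomorphism class is specified by a multiplicity, at most $n$, for each prime power dividing $a$. Hence
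\[
\sum_W|W|^{-n}\leq(n+1)^{\log_2G}\leq n^{Cn}.
\]
A $\rho\times n$ matrix with row module $W$ annihilates $Z$ with probability $|W|^{-hn}$, and there are at most $|W|^\rho$ such matrices. So the mean of $|\ker Z|^\rho$ is at most $\sum|W|^{\rho-hn}$, summed over the $W$ with $|W|\leq G^\rho$.

For $h=2$, take $\rho=n$ and apply Markov's inequality. For $h=1$, Markov's inequality gives $n^{Cn}G^{\rho^2}t^{-n\rho}$, and we take for $\rho$ the integer nearest to $n\log t/(2\log G)$.
\end{IEEEproof}

It remains to show that few lines contain a word of small determinant. We use the determinant method, in the spirit of Bombieri and Pila \cite{BP89}. We attach a vector to each word, bound the dimension of the span of these vectors by integrality, and deduce that there are few lines.

\subsection{An orthonormal basis}

Fix $k\leq n$. The exterior algebra $\bigwedge\CC^k$ has the standard orthonormal basis $u_I$, $I\subset\{1,\ldots,k\}$. For a dominant (that is, nonincreasing) $\mu\in\ZZ^k$, let $V_\mu$ be the irreducible representation of the unitary group $U(k)$ with unit highest weight vector $v_\mu$. By Pieri's rule, $V_\mu\otimes\bigwedge\CC^k$ is the orthogonal sum of one copy of each $V_\nu$ with $\nu=\mu+1_I$ dominant. For $\alpha<\beta$, put $\ell_{\alpha\beta}=\mu_\alpha-\mu_\beta+\beta-\alpha$.

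The next formula is known; in the language of webs it was conjectured by Elias and proved in \cite{MS22}. We include a short proof.

\begin{lemma}\label{lem:cg}
For $\nu=\mu+1_I$ dominant, the number $b(\mu,I)=|\langle v_\nu,v_\mu\otimes u_I\rangle|^2$ is given by
\[
b(\mu,I)=\prod_{\alpha<\beta,\ \alpha\notin I,\ \beta\in I}\left(1-\frac1{\ell_{\alpha\beta}}\right).
\]
\end{lemma}
\begin{IEEEproof}
We use induction on $k$, the case $k=1$ being trivial. Suppose $k\notin I$. The last coordinate of a weight of $V_\mu$ is at least $\mu_k=\nu_k$, and the weight spaces with equality form the irreducible representation $V'$ of $U(k-1)$ generated by $v_\mu$. So $v_\nu\in V'\otimes\bigwedge\CC^{k-1}$, and both sides are unchanged when the last coordinate is deleted.

For any $I$, the isometric embeddings $V_\nu\to V_\mu\otimes\bigwedge^{|I|}\CC^k$ and $V_\mu\to V_\nu\otimes(\bigwedge^{|I|}\CC^k)^*$ come from the same invariant tensor, up to a scalar and complex conjugation. Their squared Frobenius norms are $\dim V_\nu$ and $\dim V_\mu$. Twisting the second by the determinant and using Weyl's dimension formula, we get
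\[
b(\mu,I)=b(\nu,I^c)\frac{\dim V_\nu}{\dim V_\mu}
=b(\nu,I^c)\prod_{\substack{\alpha<\beta\\ \alpha\notin I,\,\beta\in I}}\frac{\ell_{\alpha\beta}-1}{\ell_{\alpha\beta}}
\prod_{\substack{\alpha<\beta\\ \alpha\in I,\,\beta\notin I}}\frac{\ell_{\alpha\beta}+1}{\ell_{\alpha\beta}}.
\]
If $k\in I$, the first case applies to $b(\nu,I^c)$ and shows that it cancels the last product.
\end{IEEEproof}

A {\em path} is a sequence $T=(I_1,\ldots,I_{2n})$ such that each $\mu^l=1_{I_1}+\cdots+1_{I_l}$ is dominant and $\mu^{2n}=(n,\ldots,n)$. Iterating Pieri's rule gives an orthonormal basis $(v_T)$, indexed by paths, of the highest weight vectors of weight $(n,\ldots,n)$ in $(\bigwedge\CC^k)^{\otimes2n}$. Put $u_T=u_{I_1}\otimes\cdots\otimes u_{I_{2n}}$, and order paths lexicographically by $(\mu^1,\ldots,\mu^{2n})$.

For each $l$, the vector $v_T$ lies in a copy of $V_{\mu^l}$ in the first $l$ factors, tensored with the remaining ones. The weights of $V_{\mu^l}$ are lexicographically at most $\mu^l$, which occurs once. It follows that
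\begin{equation}\label{eq:tri}
\langle v_{T'},u_T\rangle=0\ \mbox{ for }T'<T,\qquad
|\langle v_T,u_T\rangle|^2=b(T):=\prod_{l=1}^{2n}b(\mu^{l-1},I_l).
\end{equation}

Let $H_2$ be the binary entropy function, and fix $0<\eta<1/6$ with $\eta+2H_2(3\eta)\leq1/40$. Let $c_0>0$ be a small absolute constant. From now on
\begin{equation}\label{eq:k}
2\leq t\leq n^{c_0},\qquad k=\left\lceil\frac{32\,n\log t}{\eta^3\log n}\right\rceil.
\end{equation}
Taking $c_0$ small makes $n$ and $k$ as large as we wish, and ensures $k\leq n$ and $\eta k\geq2\sqrt n$.

\begin{lemma}\label{lem:paths}
At most $2^{4n+nk/40}$ paths satisfy $b(T)\geq t^{-2nk}$.
\end{lemma}
\begin{IEEEproof}
Consider one step $(\mu,I)$ of a path. Call $\alpha$ an ascent if $\alpha\notin I$ and $\alpha+1\in I$, and let $\alpha_1<\cdots<\alpha_\rho$ be the ascents. For $1\leq d\leq\rho$, the $\rho-d+1$ pairs $(\alpha_j,\alpha_{j+d-1}+1)$ occur in the product of Lemma \ref{lem:cg}. As intervals, they cover each unit interval at most $d$ times. Since $\ell_{\alpha\beta}$ is additive and $\ell_{1k}\leq2n$, their values of $\ell$ add up to at most $2nd$. By the Cauchy--Schwarz inequality,
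\[
-\log b(\mu,I)\geq\sum_{d=1}^\rho\frac{(\rho-d+1)^2}{2nd}\geq\frac{\rho^2}{8n}\log\frac\rho2.
\]
A step with at least $\eta k$ ascents thus contributes at least $\eta^2k^2\log n/(16n)$ to $-\log b(T)$. If $-\log b(T)\leq2nk\log t$, there are at most $\eta n$ such steps, by (\ref{eq:k}).

There are at most $2^{2n}$ choices for the positions of these steps, and $2^{\eta nk}$ for their sets. At any other step, the indicator of $I$ changes value at most $3\eta k$ times, which leaves at most $2\cdot2^{kH_2(3\eta)}$ choices. Multiplying gives the bound.
\end{IEEEproof}

\subsection{Counting lines}

In the rest of this section, $\Lambda$ is a natural order. To an $n\times2n$ matrix $\xm$ with rows $x_1,\ldots,x_n$, attach the vector
\[
\Omega(\xm)=\bigwedge_{\alpha=1}^k\bigwedge_{j=1}^n(x_j\otimes u_{\{\alpha\}})\ \in\ {\textstyle\bigwedge}(\CC^{2n}\otimes\CC^k)=({\textstyle\bigwedge}\CC^k)^{\otimes2n}.
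\]
The group $U(k)$ acts on it by the $n$th power of the determinant, so it lies in the span of the $v_T$. Moreover
\begin{equation}\label{eq:inner}
\langle\Omega(\xm),\Omega(\xm')\rangle=\det(\xm\xm'^*)^k.
\end{equation}
The coordinate $\langle\Omega(\xm),u_T\rangle$ is a polynomial over $\ZZ$ in the entries of $\xm$. It is homogeneous of degree $|I_l|$ in the $l$th column, and it is multiplied by $\det(B)^k$ when $\xm$ is replaced by $B\xm$.

\begin{lemma}\label{lem:rank}
Let $M$ be the dimension of the span of all $\Omega(\xm)$ with $\xm\in\Lambda^2$ and $N(\xm)\leq t$. Then $M+1\leq\exp(nk/32)$.
\end{lemma}
\begin{IEEEproof}
Choose $M$ such words whose vectors are independent. Let $Q$ and $Q'$ be the matrices of their inner products with the $u_T$ and the $v_T$ respectively, with one column for each path. Let $\Tc$ be the set of paths whose column in $Q$ is not in the span of the later columns. By (\ref{eq:tri}), $Q'$ gives the same set, $|\Tc|=M$, and the minors on these columns satisfy
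\begin{equation}\label{eq:minor}
|\det Q_\Tc|^2=|\det Q'_\Tc|^2\prod_{T\in\Tc}b(T)\leq t^{nkM}\prod_{T\in\Tc}b(T).
\end{equation}
The last step is Hadamard's inequality together with (\ref{eq:inner}). So far we have not used that the blocks lie in $\Lambda$.

Let $\xi^n=\gamma$, and let $F\subset\CC$ be a finite Galois extension of $K$ containing $E$ and $\xi$. Put $D=\diag(d_1,\ldots,d_n)$ with $d_l=\xi^{l-1}$. Then $DeD^{-1}=\xi\Pi$ for a cyclic permutation matrix $\Pi$, so $DXD^{-1}$ has entries in $\Oc_F$ for $X\in\Lambda$. Let $\tau\in\Gal(F/K)$ restrict to $\sigma^j$ on $E$. Checking on $E$ and on $e$, we find a matrix $U_\tau$, equal to $\Pi^j$ times a diagonal matrix of roots of unity, such that for all $X\in\Ac$
\begin{equation}\label{eq:conj}
\tau(DXD^{-1})=U_\tau^{-1}DXD^{-1}U_\tau=(U_\tau^{-1}D)\,(XU_\tau)\,(U_\tau^{-1}DU_\tau)^{-1}.
\end{equation}

The set $\Tc$ is unchanged if all words are multiplied on the left by an invertible matrix, or have their columns rescaled, or are conjugated by $\tau$. Let $\Delta$ and $\Delta_\tau$ be the values of $\det Q_\Tc$ when each block $X$ is replaced by $DXD^{-1}$ and by $XU_\tau$ respectively. Then $\Delta$ is a nonzero element of $\Oc_F$. Since $U_\tau$ is unitary, $\Delta_\tau$ satisfies (\ref{eq:minor}), with the same $\Tc$ by (\ref{eq:conj}). By homogeneity,
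\[
|\tau(\Delta)|=|\Delta_\tau|\cdot|\det D|^{kM}\prod_{T\in\Tc}\prod_{l=1}^{2n}|d_{l+j}|^{-|I_l|},
\]
where the index of $d$ is read modulo $n$. Each $j$ occurs equally often as $\tau$ varies, and $\sum_l|I_l|=nk$. Therefore $\prod_\tau|\Delta_\tau|=\prod_\tau|\tau(\Delta)|\geq1$, and (\ref{eq:minor}) gives
\[
\prod_{T\in\Tc}b(T)\geq t^{-nkM}.
\]
As $b(T)\leq1$, at least half of the paths in $\Tc$ have $b(T)\geq t^{-2nk}$. Lemma \ref{lem:paths} gives $M\leq2^{1+4n+nk/40}$, which proves the claim since $k$ is large.
\end{IEEEproof}

\begin{prop}\label{prop:lines}
For $2\leq t\leq n^{c_0}$, the number of lines of $\Ac^2$ containing a nonzero $\xm\in\Lambda^2$ with $N(\xm)\leq t$ is at most
\[
\exp\left(Cn^2\frac{\log^2t}{\log n}\right).
\]
\end{prop}
\begin{IEEEproof}
Let $S$ be a finite set of such words, on distinct lines. Stacking two of them gives an element of $\Mc_2(\Lambda)$ which is invertible over $\Ac$. Its determinant is a nonzero element of $\Oc$. By the Hadamard--Fischer inequality,
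\begin{equation}\label{eq:gap}
N(\xm B)N(\xm'B)\geq1\quad\mbox{for }\xm\neq\xm'\in S\mbox{ and }B\in SL_{2n}(\CC).
\end{equation}

Say that two $n\times2n$ matrices of rank $n$ are close if the principal angles $\theta_1,\ldots,\theta_n$ between their row spaces satisfy $\sum_j\sin^2\theta_j\leq n/16$. If they are not close, then by (\ref{eq:inner}) their normalized vectors $\Omega$ have an inner product of modulus $\prod_j\cos^k\theta_j\leq\exp(-nk/32)$. By Lemma \ref{lem:rank}, any $M+1$ matrices no two of which are close give a strictly diagonally dominant Gram matrix, hence independent vectors.

Right multiplication by $B\in SL_{2n}(\CC)$ acts linearly on the vectors $\Omega$. So for any nonempty $S'\subset S$, the vectors attached to $S'B$ span a space of dimension at most $M$. A maximal subset of $S'B$ without close pairs thus has at most $M$ elements, and at least $|S'|/M$ elements of $S'B$ are close to one of them, say $\xm_0$.

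Let $B'\in SL_{2n}(\CC)$ act as $1/2$ on the row space of $\xm_0$ and as $2$ on its orthogonal complement. On a matrix close to $\xm_0$, it multiplies $N$ by
\[
\prod_{j=1}^n\left(\tfrac14\cos^2\theta_j+4\sin^2\theta_j\right)^{1/n}\leq\frac14+\frac4{16}=\frac12.
\]
We have kept a fraction $1/M$ of the words and halved the bound on $N$. After $\lfloor\log_2t\rfloor+1$ rounds, all remaining words have $N<1$, so at most one remains by (\ref{eq:gap}). Hence $|S|\leq M^{\log_2t+1}$, and we conclude by Lemma \ref{lem:rank} and (\ref{eq:k}).
\end{IEEEproof}

\subsection{Optimal codes}

\begin{thm}\label{thm:one}{\bf (One parity check)}
There is an absolute constant $c>0$ with the following property. Let $\Lambda$ be a natural order, let $R$ be as in the matrix case or the chain case, and suppose that
\[
\min(L,G)\log G\leq c\log n,\qquad L\leq|R|^{c/G}.
\]
Then there are units $H_1,\ldots,H_L$ of $R$ such that the code defined by $Y_1H_1+\cdots+Y_LH_L=0$ has $\Delta_{min}=G^n\delta$. No code over $R$ with this minimum determinant has smaller redundancy.
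\end{thm}
\begin{IEEEproof}
Optimality is Proposition \ref{prop:lower}. If $L=1$ or $G\leq2$, any units will do, by Lemma \ref{lem:bad}. Otherwise $2G\leq G^2\leq n^c$, and $n$ is large when $c$ is small. Choose $H$ at random with $h=1$.

If $\Cc_H$ does not have full gain, the word of Lemma \ref{lem:bad} satisfies $2^j\leq N(\xm)<2^{j+1}$ for some integer $1\leq j<\log_2G$. It has $m\leq\min(L,G,2^{j+1})$ nonzero blocks. Fix $j$ and $m$. The line of $\xm$ is determined by its support and by the $m-1$ lines of $\Ac^2$ obtained by pairing the first nonzero block with each of the others. Each pair has $N<2^{j+1}$. By Proposition \ref{prop:lines}, the number of possible lines is at most
\[
L^m\exp\left(\frac{Cmn^2j^2}{\log n}\right)\leq\exp\left(\frac{Ccn^2j^2}{\log G}\right).
\]
Here we used $m/\log n\leq c/\log G$, then $m\log L\leq2^{j+1}cn^2\log G/G$, and $2^j/j^2\leq CG/\log^2G$.

By Lemma \ref{lem:tail}, each of these lines has $\ann_H\geq2^{jn^2}$ with probability at most $n^{Cn}\exp(-n^2j^2/(9\log G))$. Summing over the lines, $m$ and $j$, the probability of failure is at most $n^{Cn}\exp(-n^2/(10\log G))$ for small $c$. This is less than 1, since $G\leq n$ and $n$ is large.
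\end{IEEEproof}

\begin{cor}
Fix $a$. For all $n\geq n_0(a)$, all natural orders of degree $n$ with discriminant prime to $a$, and all $L\leq|a|^{2cn^2/|a|^2}$, the least redundancy of a code over $\Mc_n(\Oc/a)$ with $\Delta_{min}=|a|^{2n}\delta$ is exactly $n^2\log_2|a|^2$ bits.
\end{cor}

By the second part of Proposition \ref{prop:lower}, when $|a|^2>2$ the bound on the length is optimal up to the value of $c$.

%**************************************************************************%
\section{Deeper Levels of Partitioning}\label{sec:deep}

We now let $G$ grow almost linearly with $n$, and we allow both types of orders. The tool is the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS24}: if every sublattice of a lattice in $\RR^d$ has covolume at least 1, then
\begin{equation}\label{eq:rm}
\sum_{x\neq0}\exp\left(-100\pi(\log_2d+2)^2\|x\|^2\right)\leq\frac12,
\end{equation}
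where the sum is over the lattice.

\subsection{The sublattices of an order}

For maximal orders only, we also use a theorem from a recent preprint of Chen and Yuan \cite{CY26}, which settles a conjecture of Bost. It states that over a number field, the Harder--Narasimhan filtration of a tensor product of Hermitian vector bundles is the tensor product of their filtrations. For natural orders we use instead a symmetry argument, of a kind that goes back to Bost.

\begin{lemma}\label{lem:stable}
For $A\in GL_n(\CC)$, every sublattice of $A\Lambda$ of rank $d$ over $\ZZ$ has covolume at least $(\frac{\sqrt3}2N(A))^{d/2}$.
\end{lemma}
\begin{IEEEproof}
We first construct a finite Galois extension $F\subset\CC$ of $K$, and an order $\Gamma\simeq\Mc_n(\Oc_F)$ of $\Ac_F=\Ac\otimes_KF$ which contains $\Lambda$ and is stable under $\Gal(F/K)$.

For a natural order, take $F$ and $\xi$ as in Lemma \ref{lem:rank}. Let $\Gamma$ be generated over $\Oc_F$ by $\tilde e=e\otimes\xi^{-1}$ and the primitive idempotents $\epsilon_1,\ldots,\epsilon_n$ of $E\otimes_KF$. The Galois group permutes the $\epsilon_l$ and multiplies $\tilde e$ by roots of unity.

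For a maximal order, each $\Lambda_p$ is a full matrix ring over an order $\bigoplus_je^j\Oc_W$ of a local cyclic algebra $(W/K_p,\sigma,p)$ with $W/K_p$ unramified \cite[\S14, \S17]{R75}. Apply the same construction at the finitely many primes where $W\neq K_p$, with $F$ large enough and splitting $\Ac$. This gives a Galois stable maximal order of $\Ac_F$. It is the endomorphism ring of a projective module, which becomes free after enlarging $F$.

Let $f=[F:K]$. For $\tau\in\Gal(F/K)$, define $\phi_\tau:\Ac_F\to\Mc_n(\CC)$ by $\phi_\tau(X\otimes x)=\tau(x)X$. Give $\Gamma$ the Galois invariant squared norm $\sum_\tau\|A\phi_\tau(\cdot)\|^2$. Automorphisms of $\Mc_n(\CC)$ are inner and preserve volume, so $\Gamma$ has covolume $(v_FN(A)^f)^{n^2}$, where $v_F$ is the covolume of $\Oc_F$ in $\CC^f$.

Among the nonzero $F$-subspaces $\Wc$ of $\Ac_F$ minimizing ${\rm covol}(\Gamma\cap\Wc)^{1/\dim\Wc}$, one contains all the others \cite{G84}. Call it $\Wc$; it is the first step of the Harder--Narasimhan filtration, and it is Galois stable. We claim that $\Wc=\Ac_F$. Note that a nonzero Galois stable one-sided ideal of $\Ac_F$ descends to the division algebra $\Ac$, and so equals $\Ac_F$.
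\begin{itemize}
\item
For a natural order, right multiplication by $1-2\epsilon_l$ is an isometry of $\Gamma$. Hence $\Gamma\cap\Wc$ is the orthogonal sum of the $(\Gamma\cap\Wc)\epsilon_l$. Right multiplication by $\tilde e$ permutes the $\Gamma\epsilon_l$. On each of them it multiplies $\|A\phi_\tau(\cdot)\|$ by $|\gamma/\xi|$ for a fraction $1/n$ of the $\tau$, and by $|1/\xi|$ for the others. These factors have product 1, so $\Wc\tilde e$ is also a minimizer, and equals $\Wc$. Thus $\Wc$ is a right ideal.
\item
For a maximal order, $\Gamma\simeq\Oc_F^n\otimes\Oc_F^n$ is a tensor product of Hermitian bundles. By \cite{CY26}, $\Wc=\Wc_1\otimes\Wc_2$. The right and left ideals that it generates are $\Wc_1\otimes F^n$ and $F^n\otimes\Wc_2$, and both are Galois stable.
\end{itemize}
This proves the claim.

Now let $X_1,\ldots,X_l\in\Lambda$ be independent over $K$, and let $\Delta$ be the Hermitian Gram determinant of the $AX_j$. The module $\bigoplus_j\Oc_FX_j\subset\Gamma$ has covolume $v_F^l\Delta^f$, so the claim gives $\Delta\geq N(A)^l$. As $\Oc$ has covolume at least $\sqrt3/2$, the lemma holds for $\Oc$-submodules. This is enough: the largest sublattice of $A\Lambda$ minimizing ${\rm covol}^{1/d}$ is stable under the isometry $i$ or $\zeta_3$, and is therefore an $\Oc$-module.
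\end{IEEEproof}

\subsection{Codes with one or two parity checks}

The next proof unfolds a Gaussian integral, as in the classical theory of zeta functions of division algebras.

\begin{prop}\label{prop:sum}
Let $2\leq m<G\leq cn/\log^2n$, with $c$ small enough. Then
\[
\sum_\xm N(\xm)^{-n^2}\leq n^{Cn}m^{-n^2/2},
\]
where $\xm$ runs over the words of $(\Lambda\setminus\{0\})^m$ with $N(\xm)<G$, up to left multiplication by $\Lambda^\times$.
\end{prop}
\begin{IEEEproof}
Let $\omega$ be the measure on $\Mc_n(\CC)$ with density proportional to $|\det A|^2$, scaled so that $\exp(-\|A\|^2)d\omega$ is a probability measure. The substitution $B=A(\lambda\xm\xm^*)^{1/2}$ gives
\begin{equation}\label{eq:gauss}
\int\exp(-\lambda\|A\xm\|^2)\,d\omega(A)=(\lambda N(\xm))^{-n(n+1)}.
\end{equation}
For a standard complex Gaussian matrix, the mean of $|\det|^2$ is $n!$. So the mean of $|\det B|^{-2}$ under $\exp(-\|B\|^2)d\omega$ is $1/n!$, and at least half of the mass has $|\det B|^2\geq n!/2\geq(n/3)^n$. Hence, for $\lambda=1$ and $N(\xm)<G$, at least half of (\ref{eq:gauss}) comes from
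\[
\Dc=\{A:N(A)\geq n/(3G)\}.
\]
For $A\in\Dc$ we have $N(A)\geq\log^2n/(3c)$. Lemma \ref{lem:stable} and (\ref{eq:rm}) then give
\begin{equation}\label{eq:theta}
\sum_{0\neq X\in\Lambda}\exp(-\|AX\|^2/4)\leq\frac12.
\end{equation}

Singling out, for each $A$, an index $j$ with $\|AX_j\|$ smallest, we obtain
\[
\frac12N(\xm)^{-n(n+1)}\leq\sum_{j=1}^m\int_\Dc\exp\Big(-\frac{3m}4\|AX_j\|^2-\frac14\sum_{l\neq j}\|AX_l\|^2\Big)d\omega(A).
\]
Each integral depends only on the class of $\xm$ modulo $\Lambda^\times$. To sum the $j$th one over all classes, let $X_j$ run over representatives modulo $\Lambda^\times$, and let the other blocks run over $\Lambda\setminus\{0\}$. By (\ref{eq:theta}) and (\ref{eq:gauss}),
\begin{equation}\label{eq:unfold}
\sum_\xm N(\xm)^{-n(n+1)}\leq2m\,2^{1-m}\left(\frac{3m}4\right)^{-n(n+1)}\zeta,
\end{equation}
where $\zeta=\sum_X|\det X|^{-2(n+1)}$, over the nonzero $X\in\Lambda$ modulo $\Lambda^\times$.

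The class of $X$ is determined by the orbits $\Lambda_p^\times X$, so $\zeta$ is at most the product of the analogous local sums. Let $q=|p|^2$, and let $\theta$ be the measure of $\Lambda_p^\times$ for the Haar probability measure of $\Lambda_p$. An orbit whose determinant has valuation $v$ has measure $\theta q^{-nv}$, and contributes $q^{-(n+1)v}$. The local sum is therefore at most $1+(\theta^{-1}-1)/q$.

Modulo its radical, $\Lambda_p$ is a product of matrix rings over extensions of $\FF_q$, whose sizes add up to at most $n$. So $\theta\geq(1-1/q)^n\geq\exp(-2n/q)$. The logarithm of the local sum is then at most $2n/q$, and at most $4n/q^2$ when $q>2n$. At most two primes have a given norm, whence $\zeta\leq n^{Cn}$. The proposition follows from (\ref{eq:unfold}), since $N(\xm)^n\leq n^n$ and $3m/4\geq\sqrt m$.
\end{IEEEproof}

\begin{thm}\label{thm:deep}{\bf (Deep partitions)}
There is an absolute constant $c>0$ with the following property. Let $\Lambda$ be a natural or a maximal order, and suppose that
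\[
G\leq\frac{cn}{\log^2n},\qquad L\leq|R|^{c/G}.
\]
Then the least redundancy of a code with $\Delta_{min}=G^n\delta$ is exactly one symbol in the chain case, and between one and two symbols in the matrix case.
\end{thm}
\begin{IEEEproof}
The lower bound is Proposition \ref{prop:lower}. As before we may assume $G>2$, so that $n$ is large. Choose $H$ at random, with $h=1$ in the chain case and $h=2$ in the matrix case. For $2\leq m<G$ we have $\log G/G\leq2\log m/m$, hence $L^m\leq m^{2cn^2}$. By Lemmas \ref{lem:bad} and \ref{lem:tail} and Proposition \ref{prop:sum}, the probability that $g(\Cc_H)<G$ is at most
\[
\sum_{2\leq m<G}n^{Cn}m^{(2c-1/2)n^2}<1.
\]
\end{IEEEproof}

\begin{ex}\rm
Let $\Ac$ be a division algebra of degree $n$ over $\QQ(i)$ ramified only at $1+i$ and $2+i$, and let $\Lambda$ be a maximal order. Then $V\leq\sqrt{10}$ \cite{VHLR09}, and the ideals above $1+i$ form a binary chain. By Theorem \ref{thm:deep}, one parity check gives full gain for $G\leq cn/\log^2n$ and $L\leq|R|^{c/G}$. Conversely, suppose that a code of length $L\geq\log G$ and redundancy at most 2 has full gain. The third part of Proposition \ref{prop:lower}, with $m=\lceil\log G\rceil$, gives $G\leq Cn\log n$. For these inner codes the range of Theorem \ref{thm:deep} is thus optimal up to a factor $C\log^3n$.
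\end{ex}

%**************************************************************************%
\section{Summary and Perspectives}
\label{sec:summary}

We determined the best weight for outer codes over matrix rings and chain rings, in all dimensions and at all levels of partitioning. This answers the question on distances raised in \cite{OSB12}, and it gives codes of smaller redundancy for the perfect codes of size 2, 3 and 4. We then showed that with many antennas, a single parity check reaches the minimum determinant of the ideal, which is optimal.

The following questions are not settled here.
\begin{itemize}
\item
The constants in Theorems \ref{thm:one} and \ref{thm:deep} are far too small to be of use for $n=2,3,4$. We do not know the least redundancy over $\Mc_2(\FF_2[i])$ or $\Mc_3(\FF_4)$.
\item
Over matrix rings, in the cases covered by Theorem \ref{thm:deep} but not by Theorem \ref{thm:one}, we only know that the least redundancy lies between one and two symbols.
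\item
The parity checks are random. An explicit choice, and an efficient decoder, remain to be found.
\end{itemize}

\end{document}
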